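# Consistent estimation of optimal joinings: a short proof by domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Connor, McGoff and Nobel proved that an optimal joining of two finite-alphabet ergodic processes, and its cost, can be estimated consistently by optimally coupling empirical block distributions. We prove this theorem in three short steps, using only the ergodic theorem, the Borel–Cantelli lemma and compactness. The block length $k$ is chosen so that each empirical distribution dominates $1-1/k$ times the true one. Every joining then gives an explicit coupling of the empirical distributions, and no stability theory for optimal transport is needed. A few more lines give the entropic version. We also give an elementary proof of their finite-sample bound for the optimal joining cost.

## 1. Introduction

### The theorem

Let $\mathcal X,\mathcal Y$ be finite sets and let $c:\mathcal X\times\mathcal Y\to[0,\infty)$. Put $M=\max c$ and $c_k(x,y)=\sum_{i=1}^k c(x_i,y_i)$. Let $X,Y$ be stationary processes on these alphabets, with laws $\mu,\nu$. We write $\gamma_k$ for the law of the first $k$ letters under a process law $\gamma$, and $\pi(f)$ for $\int f\,d\pi$.

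A *joining* is a stationary law on $(\mathcal X\times\mathcal Y)^{\mathbb N}$ with marginals $\mu$ and $\nu$. The product $\mu\otimes\nu$ is an example. The optimal joining cost is
$$S=\inf\{\gamma_1(c):\gamma\text{ is a joining}\},$$
and $\mathcal J_{\min}$ is the set of joinings attaining it.

The estimators of [1] are as follows. For $1\le k\le n$, let
$$\hat\mu_{k,n}(w)=\frac1{n-k+1}\sum_{i=1}^{n-k+1}\mathbf 1\{X_i^{i+k-1}=w\},\qquad w\in\mathcal X^k,$$
and define $\hat\nu_{k,n}$ likewise. Let $\pi$ be any coupling of $\hat\mu_{k,n}$ and $\hat\nu_{k,n}$ minimizing $\pi(c_k)$, and put $\hat S_{k,n}=\pi(c_k)/k$.

Concatenate independent blocks of law $\pi$ and delete the first $\xi$ letters, where $\xi$ is independent and uniform on $\{0,\dots,k-1\}$. Call the resulting law $\hat\lambda^{k,n}$. It is stationary, because the law of the concatenation is invariant under a shift by $k$. Its first letter is a uniformly chosen letter of a block, so
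$$\hat\lambda^{k,n}_1(c)=\hat S_{k,n}.\tag{1}$$

As in [1], $\lambda^n\Rightarrow\mathcal J_{\min}$ means that every subsequence has a further subsequence converging weakly to an element of $\mathcal J_{\min}$. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 3]). *If $\mu$ and $\nu$ are ergodic, there is a deterministic sequence $k(n)\to\infty$ such that, almost surely,*
$$\hat S_{k(n),n}\to S\qquad\text{and}\qquad\hat\lambda^{k(n),n}\Rightarrow\mathcal J_{\min}.$$

### Previous work

Gray, Neuhoff and Shields [2] proved, for metric costs, that $S$ is the limit of the normalized transport costs between $\mu_k$ and $\nu_k$. Ornstein and Weiss [3] used empirical blocks to estimate stationary codings of i.i.d. processes in the $\bar d$-distance. Marton and Shields [4] studied *admissible* block lengths, those for which $\|\hat\mu_{k(n),n}-\mu_{k(n)}\|_1\to0$.

To my knowledge, the proof in [1] is the only proof of Theorem 1 in the literature. It has four ingredients:

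1. The limit formula of [2], extended to general costs.
2. A stability inequality for transport costs. This is derived from the semidual of entropic transport, a regularity lemma for its potentials, Kantorovich duality and a zero-regularization limit.
3. The existence of a common admissible sequence.
4. A compactness lemma for joinings whose marginals converge.

The duality in the second ingredient can be replaced by a gluing argument, even in the entropic case (see Eckstein and Nutz [6]). That still leaves a stability inequality and the other three ingredients to prove.

### What is new

The contribution is the proof in Section 2. It dispenses with the first two ingredients and never considers the transport problem between $\mu_k$ and $\nu_k$. One pointwise inequality, (2) below, both bounds the estimated cost and identifies the marginals of every limit. The limit formula of [2] and the existence of optimal joinings come out as consequences.

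The remaining sections are not needed for Theorem 1. Section 3 proves the entropic consistency theorem of [1] with the same block lengths, and without estimating the entropy of either marginal. Section 4 proves the finite-sample bound of [1], with a smaller bias term.

The individual devices are classical. Block concatenation and the diagonal choice of block lengths are standard [3, 4, 5]. Splitting off a dominated measure goes back to Doeblin. Completing a partial coupling by a product measure is used, for example, in the rounding step of [7].

## 2. Proof of Theorem 1

**Step 1: choose the block length.** Consider the pointwise inequalities
$$\hat\mu_{k,n}\ge\Big(1-\frac1k\Big)\mu_k,\qquad \hat\nu_{k,n}\ge\Big(1-\frac1k\Big)\nu_k.\tag{2}$$
Fix $k$. There are finitely many words of length $k$, and words of probability zero impose no condition. So by the ergodic theorem, almost surely (2) holds for all large $n$. For $k=1$ it always holds.

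Choose $1=n_1<n_2<\cdots$ so that each inequality in (2) has probability at most $2^{-k}$ of failing for some $n\ge n_k$. Put $k(n)=k$ for $n_k\le n<n_{k+1}$. Then $k(n)\le n$ and $k(n)\to\infty$. By Borel–Cantelli, almost surely (2) holds with $k=k(n)$ for all large $n$. Fix sample paths with this property, take $n$ large, and write $k=k(n)$.

**Step 2: bound the cost from above.** By (2), there are probability vectors $\alpha,\beta$ with
$$\hat\mu_{k,n}=\Big(1-\frac1k\Big)\mu_k+\frac1k\alpha,\qquad \hat\nu_{k,n}=\Big(1-\frac1k\Big)\nu_k+\frac1k\beta.$$
For every joining $\gamma$, the measure
$$\Big(1-\frac1k\Big)\gamma_k+\frac1k\,\alpha\otimes\beta\tag{3}$$
is therefore a coupling of $\hat\mu_{k,n}$ and $\hat\nu_{k,n}$. By stationarity, its cost per letter is at most $(1-1/k)\gamma_1(c)+M/k$. Taking the infimum over $\gamma$ gives
$$\hat S_{k,n}\le S+M/k.\tag{4}$$

**Step 3: identify the limits.** By weak compactness, every subsequence of $\hat\lambda^{k,n}$ has a further subsequence converging to a probability measure $\lambda$. It is stationary, since the shift is continuous.

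Fix $w\in\mathcal X^m$ and let $k\ge m$. With probability at least $1-m/k$, the offset $\xi$ places the first $m$ letters inside a single block. The $\mathcal X$-part of that block has law $\hat\mu_{k,n}\ge(1-1/k)\mu_k$. Under $\mu_k$, every window of length $m$ has law $\mu_m$. Hence
$$\hat\lambda^{k,n}(x_1^m=w)\ge\Big(1-\frac mk\Big)\Big(1-\frac1k\Big)\mu_m(w).$$
In the limit, $\lambda(x_1^m=w)\ge\mu_m(w)$. Both sides sum to one over $w$, so they are equal. The same argument applies to $\nu$, so $\lambda$ is a joining. By (1) and (4), along the further subsequence,
$$S\le\lambda_1(c)=\lim\hat S_{k,n}\le S.$$
Thus $\lambda\in\mathcal J_{\min}$, and the costs converge to $S$ along the further subsequence. The original subsequence was arbitrary, so both assertions follow. ∎

The sequence $k(n)$ and the exceptional null sets depend only on $\mu$ and $\nu$. The conclusion thus holds simultaneously for all costs and all choices of minimizers, whatever the dependence between $X$ and $Y$.

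Steps 2 and 3 use nothing about the empirical measures except (2), which $\mu_k$ and $\nu_k$ themselves satisfy. Let $T_k$ be the minimum of $\pi(c_k)$ over couplings of $\mu_k$ and $\nu_k$. We have therefore also proved the limit formula, for all stationary $\mu,\nu$:
$$T_k/k\to S.\tag{5}$$

## 3. The entropic version

Let $H$ denote Shannon entropy. The entropy rate of a stationary law $\gamma$ is
$$h(\gamma)=\lim_m H(\gamma_m)/m=\inf_m H(\gamma_m)/m.$$
For $\eta>0$, put $F(\gamma)=\gamma_1(c)-\eta h(\gamma)$. Let $S^\eta$ be the infimum of $F$ over joinings, and $\mathcal J^\eta_{\min}$ the set of minimizers.

Now let $\pi$ minimize $(\pi(c_k)-\eta H(\pi))/k$ over couplings of $\hat\mu_{k,n}$ and $\hat\nu_{k,n}$. Call the minimum $\tilde S_{k,n}$, and build $\tilde\lambda^{k,n}$ from $\pi$ as before.

**Theorem 2** ([1, §5.2]). *Let $\mu,\nu$ be ergodic and let $k(n)$ be the sequence from Step 1. Almost surely, for every $\eta>0$,*
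$$\tilde S_{k(n),n}\to S^\eta\qquad\text{and}\qquad\tilde\lambda^{k(n),n}\Rightarrow\mathcal J^\eta_{\min}.$$

*Proof.* By concavity, the coupling (3) has entropy at least $(1-1/k)H(\gamma_k)\ge(k-1)h(\gamma)$. Step 2 therefore gives
$$\tilde S_{k,n}\le(1-1/k)S^\eta+M/k.$$

Given $\xi$, the first $(L+1)k$ letters of $\tilde\lambda^{k,n}$ contain $L$ complete independent blocks. Conditioning does not increase entropy, so these letters have entropy at least $LH(\pi)$. Letting $L\to\infty$ gives $h(\tilde\lambda^{k,n})\ge H(\pi)/k$, and so $F(\tilde\lambda^{k,n})\le\tilde S_{k,n}$.

By Step 3, every subsequential limit $\lambda$ is a joining. The function $F$ is lower semicontinuous, being the supremum over $m$ of the continuous functions $\gamma_1(c)-\eta H(\gamma_m)/m$. Along a subsequence converging to $\lambda$,
$$S^\eta\le F(\lambda)\le\liminf\tilde S_{k,n}\le\limsup\tilde S_{k,n}\le S^\eta.$$
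Both assertions follow as before. ∎

## 4. The finite-sample bound

In this section $X,Y$ are stationary and may have any joint law. Set $\phi_\mu(0)=1$. For $g\ge0$, set
$$\phi_\mu(g+1)=\sup|\mathbb P(G'\mid G)-\mathbb P(G')|,$$
where the supremum is over $m\ge1$, events $G\in\sigma(X_1^m)$ of positive probability, and $G'\in\sigma(X_{m+g+1}^\infty)$. Define
$$\Phi_\mu=\sum_{\ell=0}^n\phi_\mu(\ell),\qquad \chi_\mu=\frac1{n^2}\sum_{\ell=0}^n(n-\ell+1)\phi_\mu(\ell)^{1/2}.$$
Since $\phi_\mu$ is nonincreasing and at most one, Chebyshev's sum inequality gives
$$\Phi_\mu/n\le2\chi_\mu.\tag{6}$$

Let $c_{\mathcal X}(x,x')=\max_y|c(x,y)-c(x',y)|$. Let $\mathcal N(\varepsilon)$ be the $\varepsilon$-covering number of $\mathcal X^k$ for the pseudometric $k^{-1}\sum_i c_{\mathcal X}(x_i,x_i')$, and put
$$u_t=\int_t^{M/4}\big(\chi_\mu\,\mathcal N(\varepsilon)\big)^{1/2}\,d\varepsilon.$$
Define $\phi_\nu$, $\Phi_\nu$ and $v_t$ in the same way for $Y$. Finally, put
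$$b_{k,g}=M\,\frac{g+k\phi_\mu(g+1)+k\phi_\nu(g+1)}{k+g}.$$

**Theorem 3.** *For all $1\le k\le n$ and $g\ge0$,*
$$\mathbb E|\hat S_{k,n}-S|\le b_{k,g}+2M\left(\sqrt{|\mathcal X|^k\Phi_\mu/n}+\sqrt{|\mathcal Y|^k\Phi_\nu/n}\right).\tag{7}$$
*There is also a constant $C$, depending only on the cost matrix $c$, such that for all $0<t\le M/4$,*
$$\mathbb E|\hat S_{k,n}-S|\le b_{k,g}+C(t+u_t+v_t).\tag{8}$$

Inequality (8) is [1, Theorem 5], with $g/(k+g)$ in place of $3g/k$. By (6), inequality (7) implies the error bound in the corollary that follows that theorem.

The proof in [1] uses $\bar d$-approximation by block processes with gaps, and the chaining bound of Boissard and Le Gouic [8]. We use a one-step recursion, a count of periodic words and one smoothing step. The role of periods in word overlaps is classical [9], as is smoothing in matching problems [10]. For i.i.d. matching on the Boolean cube, see [11].

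### 4.1. The bias

For laws $\alpha,\beta$ of $k$-blocks, let $T(\alpha,\beta)$ be the minimum expected $c_k$-cost of a coupling. For laws $\alpha,\alpha'$ on the same alphabet, let $W(\alpha,\alpha')$ be the minimum expected Hamming distance of a coupling. Then
$$|T(\alpha,\beta)-T(\alpha',\beta)|\le MW(\alpha,\alpha'),\qquad W(\alpha,\alpha')\le\frac k2\|\alpha-\alpha'\|_1.\tag{9}$$
For the first inequality, take an optimal pair $(U,Z)$ for $T(\alpha,\beta)$, and draw $U'$ given $U$ from an optimal coupling for $W$. Each changed letter adds at most $M$ to the cost. Then exchange $\alpha$ and $\alpha'$. For the second, use a maximal coupling. The same bounds hold in the other argument of $T$.

Now couple $\mu_{m+g+k}$ and $\nu_{m+g+k}$ as follows. Couple the first $m$ letters optimally. Given these, couple the two conditional laws of the last $k$ letters optimally. Finally, fill in the middle $g$ letters of each process from their conditional law given that process's other letters.

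The conditional laws of the last $k$ letters are within total variation distance $\phi_\mu(g+1)$ of $\mu_k$ and $\phi_\nu(g+1)$ of $\nu_k$, respectively. The middle letters cost at most $gM$. So (9) gives
$$T_{m+g+k}\le T_m+T_k+(k+g)b_{k,g}.$$
Iterating and using (5) gives $S\le T_k/(k+g)+b_{k,g}$. Also $T_k\le kS$, since every joining restricts to a coupling of $k$-blocks. Thus $0\le S-T_k/k\le b_{k,g}$, and by (9),
$$|\hat S_{k,n}-S|\le b_{k,g}+\frac Mk\big(W(\hat\mu_{k,n},\mu_k)+W(\hat\nu_{k,n},\nu_k)\big).\tag{10}$$

By symmetry, it remains to bound the expectation of $W:=W(\hat\mu_{k,n},\mu_k)$.

First merge letters with identical rows of $c$, and likewise for columns. Block couplings can be pushed forward and lifted at equal cost, so this preserves $\hat S_{k,n}$, $T_k$ and hence $S$. It preserves the covering numbers and does not increase the mixing coefficients. If only one letter of $\mathcal X$ remains, then $W=0$. So we may assume
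$$q:=|\mathcal X|\ge2,\qquad \delta:=\min_{x\ne x'}c_{\mathcal X}(x,x')\in(0,M].$$

### 4.2. Overlapping blocks and the proof of (7)

Write
$$\Delta=\hat\mu_{k,n}-\mu_k,\quad N=n-k+1,\quad \Phi=\Phi_\mu,\quad A=q^k\Phi/n,\quad \theta=\min(1,\sqrt A).$$
For $E\subseteq\mathcal X^k$, let $I_i=\mathbf 1\{X_i^{i+k-1}\in E\}$. When $\ell\ge k$, the definition of $\phi_\mu$ gives $\operatorname{Cov}(I_1,I_{1+\ell})\le\mu_k(E)\phi_\mu(\ell-k+1)$. Expanding the variance,
$$N\,\mathbb E[\Delta(E)^2]\le(2\Phi-1)\mu_k(E)+2\sum_{\ell=1}^{k-1}\mathbb E[I_1I_{1+\ell}].\tag{11}$$
Each term in the sum is at most $\mu_k(E)$. Since $\Phi\ge1$ and $n\le kN$, it follows that
$$\mathbb E[\Delta(E)^2]\le2k^2\Phi\,\mu_k(E)/n.\tag{12}$$

For a single word, $E=\{w\}$, the $\ell$th term in (11) vanishes unless $w$ has period $\ell$. Only $q^\ell$ words have that period. Words of probability zero almost surely do not occur, so Cauchy–Schwarz gives
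$$(\mathbb E\|\Delta\|_1)^2\le\sum_{w:\,\mu_k(w)>0}\frac{\mathbb E[\Delta(w)^2]}{\mu_k(w)}\le\frac{(2\Phi-1)q^k+2\sum_{\ell=1}^{k-1}q^\ell}{N}\le\frac{3\Phi q^k}{N}.$$
If $k\le n/2$, the right side is at most $6A$. If $k>n/2$, then $A\ge2^k/(2k)\ge1$. Since always $\|\Delta\|_1\le2$, in both cases
$$\mathbb E\|\Delta\|_1\le3\theta.\tag{13}$$
Together with (9) and (10), this proves (7).

### 4.3. Proof of (8)

Let $V(j)$ be the size of a Hamming ball of radius $j$ in $\mathcal X^k$. Let $r$ be the least integer in $\{1,\dots,k\}$ with $V(r)\ge A$, or $r=k$ if there is none. We show that
$$t+u_t\ge\frac{\delta r\theta}{8k}\qquad\text{and}\qquad\mathbb EW\le150\,qr\theta.\tag{14}$$
These give $(M/k)\,\mathbb EW\le1200\,q(M/\delta)(t+u_t)$, so (8) follows from (10).

*The first inequality.* Put $\varepsilon_0=\delta r/(4k)\le M/4$. For $\varepsilon\le\varepsilon_0$, an $\varepsilon$-ball lies in a Hamming ball of radius $r-1$. Hence $\mathcal N(\varepsilon)\ge q^k/V(r-1)$. The choice of $r$ gives $V(r-1)\le\max(1,A)$. By (6), therefore, $\chi_\mu\mathcal N(\varepsilon)\ge\theta^2/2$, and
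$$t+u_t\ge t+\frac\theta2(\varepsilon_0-t)_+\ge\frac{\theta\varepsilon_0}2=\frac{\delta r\theta}{8k}.$$

*The second inequality.* If $k\le100qr$, it follows from (9) and (13). Suppose $k>100qr$. Then $r<k$, so $V(r)\ge\max(1,A)$. Put $R=6r$, and let $B(z)$ be the Hamming ball of radius $R$ about $z$.

By Kantorovich–Rubinstein duality on a finite metric space, $W$ is the maximum of $\Delta(f)$ over functions $f$ that are 1-Lipschitz for Hamming distance. Subtracting a constant, we may assume $|f|\le k$. The average $\bar f(x)$ of $f$ over $B(x)$ satisfies
$$|f-\bar f|\le R,\qquad \Delta(\bar f)=\frac1{V(R)}\sum_z f(z)\,\Delta(B(z)).$$
Consequently
$$W\le R\|\Delta\|_1+\frac k{V(R)}\sum_z|\Delta(B(z))|.$$
Since $\sum_z\mu_k(B(z))=V(R)$, Cauchy–Schwarz with (12) and (13) gives
$$\mathbb EW\le18r\theta+k^2\sqrt{2A/V(R)}.\tag{15}$$

Let $s=k/R$, so that $s>6eq$. The usual binomial estimates give
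$$V(r)\le(eqk/r)^r\le s^{2r},\qquad V(R)\ge\binom kR\ge s^{6r}.$$
Also $s^r\ge rs=k/6$. Thus $V(R)\ge(k/6)^4V(r)$, and the last term of (15) is at most
$$36\sqrt{2A/V(r)}\le51\theta.$$
So $\mathbb EW\le69r\theta$. This proves (14) and Theorem 3. ∎

## 5. Two remarks on the error bounds in [1]

These remarks refer to the arXiv version. They do not affect its consistency theorems.

**Overlaps.** The argument in [1, §7.4] asserts that the process of overlapping $k$-blocks has $\phi$-mixing coefficients no larger than those of $X$. This fails for $k\ge2$: fair coin tosses have $\phi_\mu(1)=0$, but consecutive blocks are dependent. Section 4 accounts for the overlaps and shows that the stated bound is nevertheless true.

**The entropic error bound.** We have not reproved the entropic error bound of [1, §5.2], because it is false as stated. Take $c=0$, $k=1$ and $g=0$. The claimed bound then tends to zero as $n\to\infty$. But product couplings maximize entropy, so
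$$\tilde S_{1,n}\to-\eta\big(H(\mu_1)+H(\nu_1)\big),\qquad S^\eta=-\eta\big(h(\mu)+h(\nu)\big).$$
These values differ when $\mu=\nu$ is an irreducible aperiodic Markov chain that is not i.i.d., and such a chain satisfies the mixing hypothesis there.
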